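\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Monotone subarrays of two-dimensional arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fishburn and Graham extended the Erd\H os-Szekeres theorem to arrays. They showed that every large $N\times N$ array of distinct real numbers has an $n\times n$ subarray in which all rows are monotone in one direction and all columns are monotone in one direction. Buci\'c, Sudakov and Tran proved that $N$ can be taken doubly exponential in $n$, whereas the known lower bound is singly exponential. We remove this exponential gap by showing that $N=2^{O(n^2\log n)}$ suffices. We also obtain singly exponential bounds for lexicographic subarrays, and for arrays whose rows and columns carry unrelated linear orders.
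\end{abstract}

\section{Introduction}

Among any $(n-1)^2+1$ distinct real numbers written in a line, some $n$ appear in increasing order or in decreasing order. This theorem of Erd\H os and Szekeres \cite{es} is one of the starting points of Ramsey theory. In 1993, Fishburn and Graham \cite{fg} proved a version of it for numbers written in a grid. This paper concerns the size of the grid that their theorem requires.

An \emph{array of size $N$} is an injective function $f:[N]\times[N]\to\mathbb{R}$, where $[N]=\{1,\ldots,N\}$. The \emph{cell} $(x,y)$ lies in row $x$ and column $y$. Given $A,B\subset [N]$, the subarray $A\times B$ is \emph{monotone} if

\begin{enumerate}
\item its rows are all increasing or all decreasing, and
\item its columns are all increasing or all decreasing.
\end{enumerate}

\noindent Let $M_2(n)$ be the least $N$ for which every array of size $N$ has a monotone $n\times n$ subarray. The function $M_d(n)$ is defined in the same way for $d$-dimensional arrays.

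Fishburn and Graham showed that $M_d(n)$ is finite, with a tower-type bound already for $d=2$. Buci\'c, Sudakov and Tran \cite{bst} improved this greatly, and in two dimensions the bounds became
\begin{equation}\label{old}
n^{(1/2-o(1))n}\leq M_2(n)\leq 2^{2^{(2+o(1))n}}.
\end{equation}
The lower bound comes from a random array, in which the expected number of monotone $n\times n$ subarrays is at most $2\binom{N}{n}^2(n!)^{-n}$. This is less than 1 when $N\leq\sqrt{n!}$. Later, Gir\~ao, Kronenberg and Scott \cite{gks} obtained doubly exponential upper bounds in every dimension (see also Mubayi \cite{m}). To our knowledge, no bound below double exponential was known in any dimension $d\geq 2$. In particular, the following question was left open by \cite{bst}.

\begin{problem}\label{prob}
Is $M_2(n)\leq 2^{n^{O(1)}}$?
\end{problem}

There is a natural barrier here. Burkill and Mirsky \cite{bm} and Kalmanson \cite{k} constructed $q$ sequences of length $(n-1)^{2^q}$ with no $n$ positions on which all of them are monotone. Thus a doubly exponential loss is to be expected if one first fixes the rows and then looks for the columns. Our main result answers Problem \ref{prob} in the affirmative. All logarithms below are binary.

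\begin{theorem}\label{main}
For $n\geq 2$, we have $M_2(n)\leq 2^{200\,n^2\log n}$.
\end{theorem}

\noindent Together with (\ref{old}), this shows that $\log\log M_2(n)=\Theta(\log n)$.

Fishburn and Graham were mainly interested in a more rigid structure. A subarray is \emph{lex-monotone} if its entries increase when read row by row, possibly after transposing it and reversing the order of its rows or of its columns. Let $L_2(n)$ be the least $N$ for which every array of size $N$ has a lex-monotone $n\times n$ subarray. It is proved in \cite{fg} that every monotone array of size $2n^2-5n+4$ has a lex-monotone $n\times n$ subarray, so $M_2(n)\leq L_2(n)\leq M_2(2n^2)$. The bound on $L_2(n)$ in \cite{bst} is $2^{2^{O(n^2)}}$, and Theorem \ref{main} lowers it by one exponential.

\begin{corollary}
We have $L_2(n)\leq 2^{O(n^4\log n)}$.
\end{corollary}

Our method comes from the work of Mubayi and Suk \cite{ms} on ordered Ramsey numbers of cliques versus monotone paths, which was developed further by Gishboliner, Jin and Sudakov \cite{gjs}. Mubayi and Suk first label each pair of vertices by the length of the longest path ending there, as in Seidenberg's proof \cite{s} of the Erd\H os-Szekeres theorem. They then use supersaturation to find many copies of a small configuration with identical labels, and freeze all of its vertices but one. We take the same two steps, with paths that raise one row at a time. After all rows but one have been frozen, equality of labels forces the approximate value of an entry to depend only on its row, on a dense set of cells. This is enough to build a monotone subarray.

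We obtain no new bound for $d\geq 3$, where the analogue of Problem \ref{prob} remains open. In two dimensions, we expect that random arrays give the right order of the exponent.

\begin{conjecture}
We have $M_2(n)=2^{\Theta(n\log n)}$.
\end{conjecture}

\subsection{Unrelated orders on rows and columns}

The proof of Theorem \ref{main} compares entries in different rows and different columns, although the definition of a monotone subarray never does. One may therefore ask what happens when each row and each column carries its own linear order, and these orders need not have a common extension. Equivalently, the rows are judged by one array and the columns by another. The multidimensional Ramsey theorem of \cite{gks} gives a doubly exponential bound in this setting. A different use of the same two steps shows that one exponential is still enough.

\begin{theorem}\label{main2}
Let $n\geq 2$, and let $f$ and $g$ be arrays of size $N\geq 2^{6n^6\log n}$. Then there are $n$-element sets $A,B\subset[N]$ such that, on $A\times B$, the rows of $f$ are all increasing or all decreasing, and the columns of $g$ are all increasing or all decreasing.
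\end{theorem}

\section{Staircases: Proof of Theorem \ref{main}}

In this section, we round the entries of the array to a bounded set of colors and study paths in the resulting color vectors. We start with the usual counting form of the Erd\H os-Szekeres theorem.

\begin{lemma}\label{count}
Let $k\geq 2$ and $d\geq k^2$. Every sequence of $d$ distinct real numbers has at least $(d/k^2)^k$ monotone subsequences of length $k$.
\end{lemma}

\begin{proof}
Each subsequence of length $k^2$ contains a monotone subsequence of length $k$. Double counting shows that the number of the latter is at least
$$\frac{\binom{d}{k^2}}{\binom{d-k}{k^2-k}}=\prod_{i=0}^{k-1}\frac{d-i}{k^2-i}\geq\left(\frac{d}{k^2}\right)^k. \qedhere$$
\end{proof}

The next lemma provides our labels. Paths that advance their coordinates in cyclic order also appear in the study of zigzag paths in convex geometric hypergraphs \cite{fjkmv}. For $u,v\in\mathbb{Z}^k$, write $u<v$ if $u$ is strictly smaller than $v$ in every coordinate. For an integer $\ell\geq 0$, let $i(\ell)$ be the element of $[k]$ congruent to $\ell+1$ modulo $k$.

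\begin{lemma}\label{stair}
Let $C$ be a finite set and let $v:C\to\mathbb{Z}^k$. Suppose there are no $y_0,\ldots,y_m\in C$ with $v(y_0)<\cdots<v(y_m)$. Then there is a labeling $\lambda:C\to\{0,1,\ldots,km-1\}$ with the following property. If $\lambda(y)=\lambda(y')=\ell$, and $v(y)$ and $v(y')$ agree in all coordinates other than $i(\ell)$, then $v(y)=v(y')$.
\end{lemma}

\begin{proof}
A \emph{staircase of length $\ell$} is a sequence $y_0,\ldots,y_\ell$ in $C$ such that, for $0\leq j<\ell$, the vector $v(y_{j+1})$ is obtained from $v(y_j)$ by strictly increasing coordinate $i(j)$ and leaving the others unchanged. Any $k$ consecutive steps increase every coordinate. A staircase of length $km$ would therefore give $v(y_0)<v(y_k)<\cdots<v(y_{km})$, so every staircase is shorter than this.

Let $\lambda(y)$ be the greatest length of a staircase ending at $y$. Suppose that $\lambda(y)=\lambda(y')=\ell$ and that $v(y)$ and $v(y')$ differ exactly in coordinate $i(\ell)$, say with $v(y')$ the larger. Appending $y'$ to a staircase of length $\ell$ ending at $y$ shows that $\lambda(y')\geq\ell+1$, a contradiction.
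\end{proof}

For the rest of this section, fix $n\geq 2$ and set
$$D=2^{18}n^9,\qquad \gamma=\frac{4n^2}{D}=\frac{1}{2^{16}n^7},\qquad L=D^{n+1},\qquad K=2L^2,\qquad N=K^{2n}.$$
Let $f$ be an array of size $N$. Define $\chi:[N]\times[N]\to[K]$ by giving color 1 to the $N^2/K$ smallest entries, color 2 to the next $N^2/K$ entries, and so on. Thus a cell of smaller color always has a smaller entry.

\begin{lemma}\label{light}
After transposing $f$ if necessary, there is a set $G$ of at least $N^2/4$ cells such that each column contains at most $N/L$ cells of $G$ of any one color.
\end{lemma}

\begin{proof}
Call a row or a column \emph{heavy} for a color if it contains more than $N/L$ cells of that color. Each color has at most $(N^2/K)/(N/L)=N/(2L)$ heavy rows, and at most as many heavy columns. Hence the number of cells whose row and column are both heavy for the color of the cell is at most
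$$K\left(\frac{N}{2L}\right)^2=\frac{N^2}{2}.$$
After a possible transposition, at least $N^2/4$ cells lie in a column that is not heavy for their color. Let $G$ consist of these cells.
\end{proof}

Transposition preserves monotone subarrays, so we may fix such a set $G$. The following lemma is the main step of the proof.

\begin{lemma}\label{rows}
Suppose that $f$ has no monotone $n\times n$ subarray. Then there are a set $Y$ of at least $D$ columns and a set $E\subset G\cap([N]\times Y)$ such that

\begin{enumerate}
\item every column in $Y$ contains at least $\gamma N$ cells of $E$, and
\item any two cells of $E$ in the same row have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\leq j\leq 2n$, a \emph{$j$-pair} is a pair $(A,y)$, where $A$ is a set of $j$ rows, $A\times\{y\}\subset G$, and column $y$ is monotone on $A$. Let $t_j$ be the number of $j$-pairs. Since $|G|\geq N^2/4$, at least $N/8$ columns contain at least $N/8$ cells of $G$ each. Applying Lemma \ref{count} to these columns gives
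\begin{equation}\label{tj}
t_j\geq\frac{N}{8}\left(\frac{N}{32n^2}\right)^j.
\end{equation}
On the other hand $t_n\leq N^{n+1}$, and so
$$\frac{t_{2n}}{t_n}\geq\frac{N^n}{8(32n^2)^{2n}}\geq\left(\frac{N}{2^{13}n^4}\right)^n.$$
We can therefore fix $k$ with $n<k\leq 2n$ such that
\begin{equation}\label{ratio}
t_k\geq\frac{N}{2^{13}n^4}\,t_{k-1}.
\end{equation}

We now label the $k$-pairs. Give the $k$-pair $(A,y)$ the sign $+$ if column $y$ is increasing on $A$, and the sign $-$ otherwise. For a set $A=\{x_1<\cdots<x_k\}$ and a sign $\sigma$, let $C(A,\sigma)$ be the set of columns $y$ for which $(A,y)$ is a $k$-pair with sign $\sigma$. For such a column, put
$$v(y)=(\chi(x_1,y),\ldots,\chi(x_k,y)).$$
Let $m=(n-1)^2$, and suppose that $v(y_0)<\cdots<v(y_m)$ for some columns in $C(A,\sigma)$. Then $y_0,\ldots,y_m$ is a sequence of distinct integers, so it has a monotone subsequence of length $n$. On these $n$ columns, the rows in $A$ are all increasing or all decreasing. The columns themselves are all monotone on $A$ with sign $\sigma$. Since $k\geq n$, this gives a monotone $n\times n$ subarray, contrary to our assumption.

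Hence Lemma \ref{stair} applies to every set $C(A,\sigma)$, and it gives each $k$-pair one of $km\leq 2n^3$ labels. By the pigeonhole principle, there is a family $\mathcal{T}$ of $k$-pairs, all with the same sign $\sigma$ and the same label $\ell$, such that
\begin{equation}\label{T}
|\mathcal{T}|\geq\frac{t_k}{4n^3}.
\end{equation}

Next we freeze all rows except the one in position $i=i(\ell)$. For a set $A'$ of $k-1$ rows and a column $y$, let $X(A',y)$ be the set of rows $x\notin A'$ such that $x$ is the $i$th smallest element of $A'\cup\{x\}$ and $(A'\cup\{x\},y)\in\mathcal{T}$. The sizes of these sets add up to $|\mathcal{T}|$, and $X(A',y)$ is empty unless $(A',y)$ is a $(k-1)$-pair. Call $(A',y)$ \emph{rich} if $|X(A',y)|\geq\gamma N$. By (\ref{ratio}) and (\ref{T}), the pairs that are not rich contribute at most
$$\gamma N t_{k-1}\leq 2^{13}n^4\gamma\, t_k\leq 2^{15}n^7\gamma\,|\mathcal{T}|=\frac{|\mathcal{T}|}{2}$$
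to the sum. Each rich pair contributes at most $N$. By (\ref{tj}) and (\ref{T}), the number of rich pairs is thus at least
$$\frac{|\mathcal{T}|}{2N}\geq\frac{N^k}{64n^3(32n^2)^{k}}\geq\frac{N^k}{D^{2n+1}}.$$

There are at most $N^{k-1}$ choices for $A'$, and at most $K^{2n-1}$ possibilities for the colors of a column in the rows of $A'$. Hence there are a set $A'$ and a set $Y$ of columns with
$$|Y|\geq\frac{N}{D^{2n+1}K^{2n-1}}=\frac{K}{D^{2n+1}}\geq D,$$
such that $(A',y)$ is rich for all $y\in Y$, and each row of $A'$ has a single color on $Y$. Define
$$E=\{(x,y): y\in Y,\ x\in X(A',y)\}.$$
Then $E\subset G$, and the first property holds. For the second, let $(x,y),(x,y')\in E$. The columns $y$ and $y'$ both belong to $C(A'\cup\{x\},\sigma)$ and have label $\ell$ there. Their vectors agree in the coordinates given by $A'$, which are all the coordinates other than $i(\ell)$. Lemma \ref{stair} now yields $\chi(x,y)=\chi(x,y')$.
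\end{proof}

To finish, we use that $E$ meets a very large number of colors in each of its columns, while the number of possible monotone patterns is comparatively small.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\log D\leq 27\log n$, we have
$$\log N=2n\bigl(1+(2n+2)\log D\bigr)\leq 200\,n^2\log n.$$
It is therefore enough to show that $f$ has a monotone $n\times n$ subarray. Suppose that it does not, and let $Y$ and $E$ be given by Lemma \ref{rows}.

As $|E|\geq\gamma N|Y|$, at least $\gamma N/2$ rows contain at least $\gamma|Y|/2$ cells of $E$ each. Note that $\gamma|Y|/2\geq n^2$. By Lemma \ref{count}, for each such row $x$ there are at least
$$\left(\frac{\gamma|Y|}{2n^2}\right)^n\geq\left(\frac{|Y|}{D}\right)^n$$
sets $B\subset Y$ of size $n$ such that $\{x\}\times B\subset E$ and row $x$ is monotone on $B$. There are at most $|Y|^n$ choices for $B$, and two choices for the direction. Hence we can find a set $B$ of $n$ columns and a set $X$ of rows with
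$$|X|\geq\frac{\gamma N}{4D^n}=\frac{n^2N}{L},$$
such that $X\times B\subset E$ and the rows of $X\times B$ are all increasing or all decreasing.

Each row $x\in X$ has a single color $c(x)$ on $B$. Since $E\subset G$, Lemma \ref{light} applied to any one column of $B$ shows that each color equals $c(x)$ for at most $N/L$ rows $x\in X$. So $X$ contains $n^2$ rows with distinct colors. By the Erd\H os-Szekeres theorem, among them are rows $x_1<\cdots<x_n$ for which $c(x_1),\ldots,c(x_n)$ is strictly increasing or strictly decreasing. In the first case every column of $B$ is increasing on these rows, and in the second case every column of $B$ is decreasing on them. Thus $\{x_1,\ldots,x_n\}\times B$ is monotone, a contradiction.
\end{proof}

\section{Pairs of arrays}

Here the two steps come in the opposite order. We first freeze $n-1$ rows, which takes care of $g$, and then use longest paths to take care of $f$. The opening observation of the proof is a pigeonhole argument of the kind used in \cite{bst}.

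\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the required sets do not exist, and put $p=n^2$ and $m=n^{3n}$. We first note the following.

\begin{quote}
$(*)$ No $p$ distinct rows of $f$ are all decreasing on a common set of $m$ columns.
\end{quote}

\noindent Otherwise, each of these $m$ columns of $g$ is monotone on some $n$ of the $p$ rows. There are at most $2n^{2n}$ choices for the $n$ rows and the direction, and $m\geq n\cdot 2n^{2n}$. So $n$ columns make the same choice, which gives the required sets.

By Lemma \ref{count}, each column of $g$ has at least $(N/(4n^2))^{2n-1}$ monotone subsequences of length $2n-1$. Replacing $g$ by $-g$ if necessary, we may assume that at least half of all these subsequences are increasing. Put $\delta=(4n^2)^{-2n}$. By the pigeonhole principle, there are rows $u_1<\cdots<u_{n-1}$ that occupy the even positions of at least $\delta N^{n+1}$ of the increasing subsequences. For $i\in[n]$, let $G_i$ be the set of cells $(x,y)$ satisfying
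$$u_{i-1}<x<u_i\qquad\text{and}\qquad g(u_{i-1},y)<g(x,y)<g(u_i,y),$$
where the inequalities involving $u_0$ or $u_n$ are omitted. At least $\delta N^{n+1}$ tuples $(x_1,\ldots,x_n,y)$ satisfy $(x_i,y)\in G_i$ for all $i$. Every such tuple has
\begin{equation}\label{gmon}
x_1<\cdots<x_n\qquad\text{and}\qquad g(x_1,y)<\cdots<g(x_n,y).
\end{equation}

A \emph{configuration} consists of rows $x_{i,r}$, for $i\in[n]$ and $r\in[p]$, together with columns $y_1,\ldots,y_n$. Repetitions are allowed, so there are $N^{np+n}$ configurations. We refer to $x_{i,1},\ldots,x_{i,p}$ as the $i$th \emph{group}. Let $\Omega_0$ be the set of configurations in which $(x_{i,r},y_a)\in G_i$ for all $i$, $r$ and $a$. By Jensen's inequality, $np$ random rows and one random column satisfy these conditions with probability at least $\delta^p$. A second application, now conditioning on the rows, gives
$$|\Omega_0|\geq\delta^{pn}N^{np+n}\geq n^{-8n^4}N^{np+n}.$$

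Within a configuration, write $y\prec y'$ if $y<y'$ and $f(x_{i,r},y)<f(x_{i,r},y')$ for all $i$ and $r$. For $1\leq j\leq n-1$, let $\Omega_j$ be the set of configurations in $\Omega_0$ such that $y_a\prec y_b$ whenever $a\leq j$ and $a<b$. We will show by induction on $j$ that
\begin{equation}\label{omega}
|\Omega_j|\geq n^{-8n^4-5jn^5}N^{np+n}\qquad\text{for }0\leq j\leq n-1.
\end{equation}
This suffices. Indeed, given a configuration in $\Omega_{n-1}$, take $A=\{x_{1,1},\ldots,x_{n,1}\}$ and $B=\{y_1,\ldots,y_n\}$. On $A\times B$, the rows of $f$ are increasing because $y_1\prec\cdots\prec y_n$, and the columns of $g$ are increasing by (\ref{gmon}). This contradicts our assumption.

Assume that (\ref{omega}) holds for some $j\leq n-2$, and choose a configuration from $\Omega_j$ uniformly at random. None of the conditions defining $\Omega_j$ involves two of the rows, or two of the columns $y_{j+1},\ldots,y_n$. This has two consequences.

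\begin{enumerate}
\item Given the rows and $y_1,\ldots,y_j$, the columns $y_{j+1},\ldots,y_n$ are independent and identically distributed.
\item Given the columns, the rows are independent, and rows in the same group are identically distributed.
\end{enumerate}

Call the configuration \emph{degenerate} if two of its rows coincide or $y_{j+1}=y_{j+2}$. At most $n^6N^{np+n-1}$ configurations are degenerate, and $|\Omega_j|\geq n^{-5n^6}N^{np+n}$ by (\ref{omega}). Since $N\geq n^{6n^6}$, our random configuration is degenerate with probability at most
$$n^{6-n^6}\leq\frac{1}{2m^{n}}.$$

Suppose that the rows are distinct. For $i\in[n]$ and a column $y$, let $\lambda_i(y)$ be the largest size of a set of columns with maximum $y$ on which $f$ is decreasing in every row of the $i$th group. By $(*)$, we have $\lambda_i(y)\in[m]$. If the rows are not distinct, set $\lambda_i(y)=1$. In both cases the label $\lambda(y)=(\lambda_1(y),\ldots,\lambda_n(y))$ is determined by $y$ and the rows, and it takes at most $m^n$ values.

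By the first property above and the Cauchy-Schwarz inequality, $\lambda(y_{j+1})=\lambda(y_{j+2})$ with probability at least $m^{-n}$. Exchanging $y_{j+1}$ and $y_{j+2}$ preserves $\Omega_j$. Hence, with probability at least $m^{-n}/4$, the configuration is not degenerate, these two labels are equal, and $y_{j+1}<y_{j+2}$. When this happens, every group contains a row $x$ with
\begin{equation}\label{up}
f(x,y_{j+1})<f(x,y_{j+2}),
\end{equation}
since a group $i$ with no such row would give $\lambda_i(y_{j+2})>\lambda_i(y_{j+1})$.

Now condition on the columns, and let $\beta_i$ be the conditional probability that $x_{i,1}$ satisfies (\ref{up}). Put $\beta=\beta_1\cdots\beta_n$ if $y_{j+1}<y_{j+2}$, and $\beta=0$ otherwise. By the second property above, the conditional probability that $y_{j+1}<y_{j+2}$ and every group contains a row satisfying (\ref{up}) is at most $p^n\beta$. Therefore
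$$\mathbb{E}[\beta]\geq\frac{1}{4(mp)^n}\geq n^{-5n^2}.$$
The same property shows that the conditional probability of $y_{j+1}\prec y_{j+2}$ is exactly $\beta^p$. By Jensen's inequality,
$$\mathbb{P}[y_{j+1}\prec y_{j+2}]=\mathbb{E}[\beta^p]\geq n^{-5n^4}.$$

Finally, condition on the rows and on $y_1,\ldots,y_{j+1}$. The events $y_{j+1}\prec y_b$, for $j+2\leq b\leq n$, are then independent and equally likely. One more application of Jensen's inequality gives
$$\frac{|\Omega_{j+1}|}{|\Omega_j|}\geq\bigl(n^{-5n^4}\bigr)^{n-j-1}\geq n^{-5n^5}.$$
This proves (\ref{omega}) for $j+1$, and with it the theorem.
\end{proof}

\end{document}
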